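\documentclass[10pt, reqno]{amsart}
\usepackage{fullpage, amsthm, amsmath, amsfonts, amssymb}

\numberwithin{equation}{section}
\DeclareMathOperator{\arccot}{arccot}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\h}{\mathcal H}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\e}{\epsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\jr}{\langle r \rangle}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{ppn}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\title{Soliton Resolution for Corotational Wave Maps \\ on a Wormhole via a Morawetz Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rodriguez's theorem that every finite energy corotational wave map from the $(1+3)$--dimensional wormhole spacetime into $\s^3$ scatters to the harmonic map of its degree. The static solutions that decay at one end of the wormhole foliate a half--plane. Comparing the radial derivative of a wave map with the slope of this foliation turns the equation into a homogeneous first order system. An energy estimate for this system in the radial direction gives a global Morawetz estimate about the harmonic map, for data of any size, and scattering follows by duality. The proof uses no Strichartz estimates, spectral theory, concentration--compactness or channels of energy.
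\end{abstract}

\maketitle

\section{Introduction}

The soliton resolution conjecture predicts that a global solution of a nonlinear dispersive equation eventually splits into solitons and linear radiation. Bizo\'n and Kahl \cite{bk} proposed wave maps on a wormhole as a test case in which singularities cannot form and each topological class contains exactly one soliton. The domain is $\R \times \M$, where $\M = \R \times \s^2$, with metric
\begin{align*}
ds^2 = -dt^2 + dr^2 + (r^2+1)\, d\Omega_{\s^2}^2, \quad t, r \in \R,
\end{align*}
and the target is $\s^3$. In polar coordinates on $\s^3$, a corotational map has the form $(t,r,\omega) \mapsto (\psi(t,r),\omega)$. It is a wave map when
\begin{align}\label{wm}
\p_t^2 \psi - \p_r^2 \psi - \frac{2r}{r^2+1}\p_r \psi + \frac{\sin 2\psi}{r^2+1} = 0, \quad \vec\psi(0) = (\psi_0,\psi_1),
\end{align}
where $\vec \psi = (\psi, \p_t\psi)$. Throughout, we write
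\begin{align*}
\rho = r^2+1, \quad \jr = \rho^{1/2}.
\end{align*}
The energy of a solution is
\begin{align*}
\E(\vec\psi) = \frac12 \int_\R \bigl( \rho\, \psi_t^2 + \rho\, \psi_r^2 + 2\sin^2\psi \bigr)\, dr.
\end{align*}
Up to the symmetries $\psi \mapsto \psi + \pi$ and $\psi \mapsto -\psi$, any finite energy pair belongs to one of the classes
\begin{align*}
\E_n = \bigl\{ (\psi_0,\psi_1) : \E(\psi_0,\psi_1) < \infty, \ \psi_0(-\infty) = 0, \ \psi_0(\infty) = n\pi \bigr\}, \quad n = 0,1,2,\ldots.
\end{align*}
The class $\E_n$ contains exactly one static solution $(Q_n,0)$, the harmonic map of degree $n$. Radiation is described by the linear equation
\begin{align}\label{lin}
\p_t^2 \vphi - \p_r^2 \vphi - \frac{2r}{r^2+1}\p_r \vphi + \frac{2}{r^2+1}\vphi = 0.
\end{align}
It is measured in the radial part $\h_0$ of $\dot H^1 \times L^2(\M)$, which is the completion of $C_0^\infty(\R) \times C^\infty_0(\R)$ in the norm
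\begin{align*}
\| (\vphi_0,\vphi_1) \|_{\h_0}^2 = \int_\R \bigl( |\vphi_0'|^2 + |\vphi_1|^2 \bigr) \rho\, dr.
\end{align*}

Our purpose is to give an elementary proof of the following result, which is the main theorem of \cite{r1}.

\begin{thm}[Rodriguez]\label{main}
Let $n \geq 0$ and $(\psi_0,\psi_1) \in \E_n$. Then \eqref{wm} has a unique global solution with $\vec\psi - (Q_n,0) \in C(\R;\h_0)$. Moreover, there are solutions $\vec\vphi_L^{\,\pm} \in C(\R;\h_0)$ of \eqref{lin} such that
\begin{align*}
\lim_{t \to \pm\infty} \bigl\| \vec\psi(t) - (Q_n,0) - \vec\vphi_L^{\,\pm}(t) \bigr\|_{\h_0} = 0.
\end{align*}
\end{thm}

We deduce it from an a priori estimate.

\begin{thm}\label{mor}
For every $n \geq 0$ and $E > 0$ there is a constant $C(n,E)$ such that every solution of \eqref{wm} with data in $\E_n$ and energy at most $E$ satisfies
\begin{align}\label{morest}
\int_\R \int_\R \frac{|\psi(t,r) - Q_n(r)|^2}{\jr}\, dr\, dt \leq C(n,E).
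\end{align}
\end{thm}

The proof of Theorem \ref{main} in \cite{r1}, and its extension to higher equivariance classes in \cite{r2}, follow the concentration--compactness/rigidity scheme of Kenig and Merle \cite{km}. They require Strichartz estimates on the wormhole, a distorted Fourier transform for the linearized operator, linear and nonlinear profile decompositions, and a rigidity theorem proved by the channels of energy method of Duyckaerts, Kenig and Merle \cite{dkm}. The same scheme had been used for wave maps exterior to a ball in \cite{ls, kls, klls}. In \cite{ls} the rigidity step is a virial argument, which covers degree zero. Recently, Jeong \cite{jeong} proved the analogous theorem for the Skyrme model without a profile decomposition, while still using Strichartz estimates, compactness, and rigidity by channels of energy. We do not know of an earlier direct proof of an estimate like \eqref{morest} for large data of positive degree.

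Here is the idea of the proof. The graphs of the static solutions that tend to $n\pi$ as $r \to \infty$ foliate the half--plane $\{(r,\psi) : r \geq 0\}$. Let $p(r,\psi - n\pi)$ be the slope of the leaf through $(r,\psi)$, and set
\begin{align*}
w = \jr(\psi - Q_n), \quad Z = \jr\, \psi_t, \quad Y = \jr \bigl( \psi_r - p(r,\psi - n\pi) \bigr).
\end{align*}
Then, with no error terms,
\begin{align*}
Z_t = Y_r + mY, \quad Y_t = Z_r - mZ, \quad w_r = Y + \bar m w.
\end{align*}
The coefficients $m$ and $\bar m$ depend on the solution, but the energy bound alone shows that they are bounded and equal to $-1/r + O(r^{-2})$. Write $\|\cdot\|_r$ for the $L^2$ norm in time at radius $r$, and let $I = \int_0^R r\|Y\|_r^2\, dr$ with $R$ large. Up to small errors and terms bounded in terms of the energy, we show that
\begin{align*}
c\|Y\|_0^2 + 4I \leq R^2\bigl( \|Y\|_R^2 + \|Z\|_R^2 \bigr) \leq (1+\sqrt2)^2 \|w\|_R^2 \leq \tfrac12 (1+\sqrt 2)^2 I.
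\end{align*}
The first inequality is an energy estimate for $(Y,Z)$ with $r$ as the evolution variable. The second is the momentum identity on $\{r \geq R\}$, and the third is Cauchy--Schwarz. Since $(1+\sqrt2)^2 < 8$, the chain closes. The small errors involve only $w(t,0)$, and they are absorbed by comparing the foliations from the two ends at $r = 0$. The numerical inequality is specific to the corotational case, and we make no claim about the higher equivariance classes treated in \cite{r2}.

Several ingredients have earlier sources. The foliation is a field of extremals in the sense of the classical calculus of variations \cite{gf}. Its leaves are the static solutions with prescribed asymptotics that appear in the rigidity argument of \cite{r1}. The monotone quantity $H$ of Section 2 is also used in \cite{r1}, and the comparison function $k$ comes from the proof of linear stability in \cite{bk}. The variable $Y$ is an analogue of the Bogomolny variable used by Bejenaru, Krieger and Tataru \cite{bkt} for wave maps on $\R^{1+2}$. Near a soliton, first order factorizations were combined with Morawetz or virial estimates in \cite{rs, kmmv}. Exchanging the roles of $t$ and $r$ is a standard device for one--dimensional waves (see, e.g., \cite{zua}). The last step uses a multiplier in the style of Morawetz \cite{mora} and Kato's smoothing argument \cite{kato}. None of these works is needed to read the proof, which relies only on basic ODE theory and the elementary theory of the wave equation on the line.

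In Section 2 we construct the foliation and the harmonic map. In Section 3 we rewrite \eqref{wm} as an equation for $w$ and solve the Cauchy problem. Section 4 proves Theorem \ref{mor}, with the uniqueness of the harmonic map as a corollary. Section 5 proves Theorem \ref{main}.

\section{Harmonic Maps}

The degree $n \geq 0$ is fixed from now on. Static solutions of \eqref{wm} satisfy
\begin{align}\label{ode}
(\rho F')' = \sin 2F.
\end{align}
The next proposition collects everything we need about this equation.

\begin{ppn}\label{field}
There is a smooth function $p = p(r,u)$ on $[0,\infty) \times \R$ with the following properties.
\begin{enumerate}
\item[(a)] $\p_r(\rho p) + \rho\, p\, \p_u p = \sin 2u$.
\item[(b)] Let $m = \p_u p + r/\rho$. For every $M > 0$ there is $K > 0$ such that
\begin{align*}
\Bigl| m(r,u) + \frac{1}{1+r} \Bigr| \leq \frac{K}{(1+r)^2} \quad \text{whenever } r \geq 0 \text{ and } u^2 \leq \frac{M}{1+r}.
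\end{align*}
\item[(c)] The function $J(s) = p(0,-s) - p(0,s - n\pi)$ vanishes only at $s = n\pi/2$, and $J'(n\pi/2) > 0$.
\item[(d)] Equation \eqref{ode} has a smooth solution $Q$ on $\R$ such that
\begin{align*}
Q(r) + Q(-r) = n\pi \quad (r \in \R), \qquad Q'(r) = p(r, Q(r) - n\pi) \quad (r \geq 0),
\end{align*}
and $Q - n\pi = O(r^{-2})$, $Q' = O(r^{-3})$ as $r \to \infty$. In particular, $(Q,0) \in \E_n$.
\end{enumerate}
\end{ppn}

We work with this solution $Q$ in place of $Q_n$. Corollary \ref{unique} shows that it is the only harmonic map of degree $n$, and this fact is not used before then.

\subsection{Static Solutions that Decay at Infinity}

The linear equation $(\rho f')' = 2f$ has the solutions $r$ and
\begin{align*}
f(r) = 3(1 - r \arccot r).
\end{align*}
We have $f > 0$ on $[0,\infty)$, $f'(0) < 0$, and $\rho(f - rf') = 3$. As $r \to \infty$, $f = r^{-2} + O(r^{-4})$ and $f' = -2r^{-3} + O(r^{-5})$.

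\begin{lem}\label{family}
There is a family $\{F_\al\}_{\al \in \R}$ of solutions of \eqref{ode} on $\R$, smooth in $(r,\al)$ and odd in $\al$, such that $F_\al$ and $h_\al = \p_\al F_\al$ satisfy
\begin{align}\label{asy}
F_\al = \al f + O(r^{-6}), \quad F_\al' = \al f' + O(r^{-7}), \quad h_\al = f + O(r^{-6}), \quad h_\al' = f' + O(r^{-7})
\end{align}
as $r \to \infty$. Moreover, $h_0 = f$.
\end{lem}

\begin{proof}
By variation of constants, it suffices to solve
\begin{align}\label{volt}
F(r) = \al f(r) + \frac13 \int_r^\infty \bigl( s f(r) - r f(s) \bigr) \bigl( \sin 2F(s) - 2F(s) \bigr)\, ds.
\end{align}
For $s \geq r \geq 1$, the kernel is $O(sr^{-2})$ and its $r$--derivative is $O(sr^{-3})$. Consider the Banach space of continuous functions on $[r_0,\infty)$ with norm $\sup r^2|F(r)|$. The integral in \eqref{volt} defines a smooth map on this space. Since $\sin 2F - 2F$ vanishes to third order, this map and its derivative have norm $O(r_0^{-4})$ on bounded sets. Hence, for $\al$ in a bounded interval and $r_0$ large, the contraction principle gives a fixed point $F_\al$ that depends smoothly on $\al$. By uniqueness of fixed points, it is odd in $\al$ and does not depend on the choices made. Differentiating \eqref{volt} in $r$ and $\al$ gives \eqref{asy} and $h_0 = f$. Finally, the nonlinearity in \eqref{ode} is globally Lipschitz, so $F_\al$ extends to $\R$ and is smooth in $(r,\al)$.
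\end{proof}

To show that the graphs of these solutions do not cross in $\{r \geq 0\}$, we use
\begin{align*}
H_\al = \tfrac12 \rho\, (F_\al')^2 - \sin^2 F_\al, \quad k_\al = -\jr F_\al'.
\end{align*}

\begin{lem}\label{mono}
For $\al > 0$ and $r \geq 0$,
\begin{align*}
H_\al > 0, \quad k_\al > 0, \quad h_\al \geq \frac{k_\al}{2\al}, \quad \p_\al H_\al > 0.
\end{align*}
\end{lem}

\begin{proof}
We omit the subscript $\al$. By \eqref{ode}, $H' = -r(F')^2$, and by \eqref{asy}, $H(\infty) = 0$ and $k > 0$ for large $r$. Thus $H > 0$ on $[0,\infty)$. Since $k^2 \geq 2H$, it follows that $k > 0$ on $[0,\infty)$.

Equation \eqref{ode} can be written as
\begin{align}\label{keq}
\rho k' + rk = -\jr \sin 2F.
\end{align}
Differentiating \eqref{keq} in $r$ and \eqref{ode} in $\al$, we obtain
\begin{align}\label{jacobi}
(\rho k')' = (2\cos 2F - \rho^{-1})\, k, \quad (\rho h')' = (2\cos 2F)\, h.
\end{align}
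The Wronskian $W = \rho(k'h - kh')$ tends to $0$ at infinity by \eqref{asy} and \eqref{keq}. Therefore
\begin{align*}
W(r) = \int_r^\infty \frac{k(s)h(s)}{s^2+1}\, ds, \quad \Bigl( \frac hk \Bigr)' = -\frac{W}{\rho k^2}, \quad \lim_{r \to \infty} \frac hk = \frac{1}{2\al}.
\end{align*}
If $r_1 \geq 0$ and $h > 0$ on $(r_1,\infty)$, these formulas show that $W > 0$ and $h \geq k/(2\al)$ on $[r_1,\infty)$. In particular, $r_1$ is not a zero of $h$. As $h > 0$ for large $r$, we conclude that $h$ has no zero in $[0,\infty)$, and we may take $r_1 = 0$. Finally, by \eqref{keq},
\begin{align*}
\p_\al H = \rho F'h' - h \sin 2F = \jr^{-1}(W + rkh) > 0.
\end{align*}
This proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{field}}

Fix $r \geq 0$. The function $h_\al(r)$ is even in $\al$, so it is positive for all $\al$ by Lemma \ref{mono} and $h_0 = f$. For $\al \geq 1$, the same lemma gives
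\begin{align*}
\p_\al F_\al(r) \geq \frac{\sqrt{2H_\al(r)}}{2\al} \geq \frac{\sqrt{2H_1(r)}}{2\al},
\end{align*}
so $F_\al(r) \to \pm\infty$ as $\al \to \pm\infty$. Hence $(r,\al) \mapsto (r,F_\al(r))$ is a diffeomorphism of $[0,\infty) \times \R$, and we define $p$ by
\begin{align}\label{pdef}
p(r,F_\al(r)) = F_\al'(r).
\end{align}
The function $p$ is smooth and odd in $u$, and $\p_u p(r,F_\al(r)) = h_\al'(r)/h_\al(r)$.

\emph{Proof of (a).} Multiply \eqref{pdef} by $\rho$, differentiate in $r$, and use \eqref{ode}.

\emph{Proof of (b).} Along the graph of $F = F_\al$, we have $m = \eta'/\eta$ with $\eta = \jr h_\al$. The equation for $h_\al$ in \eqref{jacobi} becomes $\eta'' = (\rho^{-2} + 2\rho^{-1}\cos 2F)\eta$. Hence $d(r) = 1 + r\,m(r,F(r))$ satisfies
\begin{align*}
r d' = d(3-d) - \gamma, \quad \gamma = \frac{r^2+2}{\rho^2} + \frac{4r^2}{\rho}\sin^2 F,
\end{align*}
and $d(\infty) = 0$ by \eqref{asy}. Let $r_0 > 0$, and suppose that $\delta := 2r_0^{-2} + 4F(r_0)^2 < 1$. By Lemma \ref{mono}, $|F|$ is nonincreasing, so $0 < \gamma \leq \delta$ on $[r_0,\infty)$. On this interval, $d' > 0$ wherever $d = \delta$, and $d' < 0$ wherever $d = -\delta$. Thus $|d(r_0)| \geq \delta$ would imply $|d| \geq \delta$ on $[r_0,\infty)$, which is impossible. We have shown that
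\begin{align*}
|1 + r\, m(r,u)| \leq 2r^{-2} + 4u^2
\end{align*}
whenever the right side is less than $1$. This gives (b) for large $r$. The remaining pairs $(r,u)$ lie in a compact set, on which $m$ is bounded.

\emph{Proof of (c).} Let $g(u) = p(0,-u)$ and $G(u) = \frac12 g(u)^2 - \sin^2 u$. Then $g$ is odd, $G$ is even, and
\begin{align*}
g(F_\al(0)) = k_\al(0), \quad G(F_\al(0)) = H_\al(0).
\end{align*}
By Lemma \ref{mono}, $g(u) > 0$ and $G'(u) > 0$ for $u > 0$. Now $J(s) = g(s) - g(n\pi - s)$. If $J(s) = 0$, then $s$ and $n\pi - s$ have the same sign, and $G(s) = G(n\pi - s)$. This forces $s = n\pi - s$. It remains to see that $J'(n\pi/2) = 2g'(n\pi/2)$ is positive. For $n \geq 1$, this follows from $(gg')(n\pi/2) = G'(n\pi/2) > 0$. For $n = 0$, we have $g'(0) = -f'(0)/f(0) > 0$.

\emph{Proof of (d).} Choose $\al$ with $F_\al(0) = -n\pi/2$, and let $Q = n\pi + F_\al$. The functions $Q(r)$ and $n\pi - Q(-r)$ solve \eqref{ode} with the same data at $r = 0$, so they coincide. The other assertions follow from \eqref{pdef} and \eqref{asy}. \qed

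\section{Reduction to a Wave Equation on the Line}

If $\vphi(\pm\infty) = 0$ and $\int \rho |\vphi'|^2 dr < \infty$, then the Cauchy--Schwarz and Hardy inequalities give
\begin{align}\label{hardy}
|\vphi(r)|^2 \leq \frac{2}{1+|r|} \int_\R \rho\, |\vphi'|^2\, dr, \quad \int_\R |\vphi|^2\, dr \leq 4\int_\R \rho\, |\vphi'|^2\, dr.
\end{align}
By the second bound, such a function can be approximated by compactly supported ones in the norm $\|\jr \vphi'\|_{L^2}$. It follows that $\E_n = (Q,0) + \h_0$, and that $\E$ is continuous on this affine space.

We set
\begin{align*}
\vphi = \psi - Q, \quad w = \jr \vphi.
\end{align*}
Since $(\rho \vphi_r)_r = \jr (w_{rr} - \rho^{-2} w)$, equation \eqref{wm} is equivalent to
\begin{align}\label{weq}
w_{tt} - w_{rr} + Vw = N(r,w), \quad V = \frac{2}{\rho} + \frac{1}{\rho^2},
\end{align}
where
\begin{align}\label{Ndef}
N(r,w) = \frac{2\vphi - \sin(2Q + 2\vphi) + \sin 2Q}{\jr} = \frac{4w}{\rho} \int_0^1 \sin^2 \Bigl( Q + \frac{\sigma w}{\jr} \Bigr) d\sigma.
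\end{align}
The same substitution turns \eqref{lin} into
\begin{align}\label{veq}
v_{tt} - v_{rr} + Vv = 0.
\end{align}
Let $\h = \jr \h_0$, with the Hilbert norm
\begin{align*}
\| \vec w \|_\h^2 = \int_\R \bigl( w_t^2 + w_r^2 + Vw^2 \bigr)\, dr = \| \vec \vphi \|_{\h_0}^2 + 2\int_\R \vphi^2\, dr.
\end{align*}
By \eqref{hardy}, $\|\vec w\|_\h \simeq \|\vec\vphi\|_{\h_0}$. The flow of \eqref{veq} conserves this norm and defines a strongly continuous unitary group $S(t)$ on $\h$.

We call a solution \emph{regular} if $w$ is smooth and has compact support in $r$, locally uniformly in $t$.

\begin{lem}\label{cauchy}
For all data in $\h$, equation \eqref{weq} has a unique solution $\vec w \in C(\R;\h)$. It is a limit of regular solutions in $C([-T,T];\h)$ for every $T > 0$, and $\E(\vec\psi(t))$ is constant. If $\E(\vec\psi) \leq E$, then there is $M = M(n,E)$ such that, for all $t \in \R$,
\begin{align}
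\| \vec w(t) \|_\h &\leq M, \label{b1} \\
|Q(r) - n\pi + \sigma \vphi(t,r)|^2 &\leq M(1+r)^{-1} \quad (r \geq 0, \ 0 \leq \sigma \leq 1), \label{b2} \\
|N(r,w(t,r))| &\leq M \jr^{-3} |w(t,r)| \quad (r \in \R). \label{b3}
\end{align}
\end{lem}

\begin{proof}
We have $N(r,0) = 0$ and $|\p_w N| \leq 4/\rho$, so $\vec w \mapsto (0,N(\cdot,w))$ is globally Lipschitz on $\h$. Picard iteration for
\begin{align}\label{duh}
\vec w(t) = S(t)\vec w(0) + \int_0^t S(t-\tau) \bigl( 0, N(\cdot,w(\tau)) \bigr)\, d\tau
\end{align}
gives global existence, uniqueness, and continuous dependence on the data. By d'Alembert's formula, data in $C_0^\infty \times C_0^\infty$ give regular solutions. These conserve $\E$ by integration by parts, and the general case follows by density.

Since $\|\vec\vphi(t)\|_{\h_0} \leq \sqrt{2E} + \|\jr Q'\|_{L^2}$, we obtain \eqref{b1}. The bound \eqref{b2} then follows from \eqref{hardy} and Proposition \ref{field}(d). In the same way, $|Q + \sigma\vphi|^2 \lesssim (1+|r|)^{-1}$ for $r \leq 0$. Inserting these two bounds in \eqref{Ndef} gives \eqref{b3}.
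\end{proof}

\section{The Morawetz Estimate}

In this section we prove Theorem \ref{mor}. Let $\psi$ be a regular solution with $\E(\vec\psi) \leq E$, let $T > 0$, and write
\begin{align*}
\| v \|_r^2 = \int_{-T}^T |v(t,r)|^2\, dt.
\end{align*}
The constants $C$, the implied constants, and the meaning of ``$R$ large'' depend only on $n$ and $E$. Any further dependence is shown by a subscript. In particular, no constant depends on $T$.

For $r \geq 0$, we define
\begin{align*}
u = \psi - n\pi, \quad Z = \jr\, u_t = w_t, \quad Y = \jr \bigl( u_r - p(r,u) \bigr).
\end{align*}
The main step is the following estimate on one end of the wormhole.

\begin{ppn}\label{half}
For every $\e > 0$,
\begin{align}\label{half1}
\| Y \|_0^2 \leq \e \| w \|_0^2 + C_\e.
\end{align}
Moreover,
\begin{align}\label{half2}
\int_0^\infty \jr^{-3} \| w \|_r^2\, dr \leq C \bigl( 1 + \| w \|_0^2 \bigr).
\end{align}
\end{ppn}

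\subsection{A First Order System}

With a slight abuse of notation, let
\begin{align*}
m(t,r) = m(r,u(t,r)), \quad \bar m(t,r) = \int_0^1 m \bigl( r, Q(r) - n\pi + \sigma\vphi(t,r) \bigr)\, d\sigma.
\end{align*}
By \eqref{b2} and Proposition \ref{field}(b), there is $K = K(n,E) > 0$ such that
\begin{align}\label{mbound}
\Bigl| m + \frac{1}{1+r} \Bigr| \leq \frac{K}{(1+r)^2}, \quad \Bigl| \bar m + \frac{1}{1+r} \Bigr| \leq \frac{K}{(1+r)^2} \quad (t \in \R, \ r \geq 0).
\end{align}

\begin{lem}\label{system}
For $r \geq 0$,
\begin{align}\label{sys}
Z_t = Y_r + mY, \quad Y_t = Z_r - mZ, \quad w_r = Y + \bar m w.
\end{align}
\end{lem}

\begin{proof}
Let $y = u_r - p(r,u)$. By \eqref{wm} and Proposition \ref{field}(a),
\begin{align*}
\rho u_{tt} = (\rho u_r)_r - \sin 2u = (\rho y)_r + \rho\, (u_r - p)\, \p_u p = (\rho y)_r + \rho\, y\, \p_u p.
\end{align*}
Dividing by $\jr$ gives the first equation. The second is $y_t = u_{tr} - u_t\, \p_u p$, multiplied by $\jr$. By Proposition \ref{field}(d),
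\begin{align*}
\vphi_r = y + p(r,u) - p(r,Q - n\pi) = y + (\bar m - r/\rho)\vphi,
\end{align*}
which is the third.
\end{proof}

\subsection{The Interior Region}

We use the weights
\begin{align*}
A(r) = (1+r)e^{-K/(1+r)}, \quad B(r) = (1+r)e^{K/(1+r)}.
\end{align*}
They are chosen so that \eqref{mbound} gives
\begin{align}\label{weights}
\frac{A'}{A} + m \geq 0, \quad \frac{A'}{A} - m \geq \frac{2}{1+r}, \quad \bar m \leq -\frac{B'}{B}.
\end{align}
For $R > 0$, set
\begin{align*}
I = \int_0^R \frac{A(r)^2}{1+r}\, \| Y \|_r^2\, dr, \quad \Lambda_R = \int_0^R (1+r)\, e^{4K/(1+r)}\, dr.
\end{align*}
Note that $\Lambda_R/(1+R)^2 \to 1/2$ as $R \to \infty$.

\begin{lem}\label{interior}
For every $R > 0$,
\begin{align}
e^{-2K} \| Y \|_0^2 + 4I &\leq (1+R)^2 \bigl( \| Y \|_R^2 + \| Z \|_R^2 \bigr) + C_R, \label{in1} \\
(1+r)\| w \|_r &\leq e^K \| w \|_0 + (\Lambda_R I)^{1/2} \quad (0 \leq r \leq R). \label{in2}
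\end{align}
\end{lem}

\begin{proof}
The first two equations in \eqref{sys} imply
\begin{align*}
\p_r (Y^2 + Z^2) = 2\p_t(YZ) + 2m(Z^2 - Y^2).
\end{align*}
Hence, by \eqref{weights},
\begin{align*}
\p_r \bigl( A^2(Y^2 + Z^2) \bigr) \geq 2A^2 \p_t(YZ) + \frac{4A^2}{1+r}\, Y^2.
\end{align*}
We integrate over $[-T,T] \times [0,R]$. Since $Z = w_t$ and $Y = w_r - \bar m w$, the boundary terms at $t = \pm T$ are at most $C_R$ in size, by \eqref{b1} and \eqref{mbound}. As $A(0) = e^{-K}$ and $A(R) \leq 1+R$, we obtain \eqref{in1}.

By \eqref{weights}, $\exp \int_s^r \bar m \leq B(s)/B(r)$ for $0 \leq s \leq r$. Solving the third equation in \eqref{sys} for $w$, we find
\begin{align*}
B(r)\,|w(t,r)| \leq e^K |w(t,0)| + \int_0^r B(s)\,|Y(t,s)|\, ds.
\end{align*}
Take the $L^2$ norm in $t$ and apply Cauchy--Schwarz in $s$. Since $B \geq 1+r$ and $B^2/A^2 = e^{4K/(1+r)}$, this gives \eqref{in2}.
\end{proof}

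\subsection{The Exterior Region}

Far from the throat, \eqref{weq} has a repulsive potential. This is exploited in the next lemma.

\begin{lem}\label{exterior}
For all large $R$,
\begin{align}
(1+R)^2 \bigl( \| Y \|_R^2 + \| Z \|_R^2 \bigr) &\leq 6 \| w \|_R^2 + C_R, \label{ex1} \\
\int_R^\infty r^{-3} \| w \|_r^2\, dr &\leq C \bigl( 1 + \| w \|_R^2 \bigr). \label{ex2}
\end{align}
\end{lem}

\begin{proof}
By \eqref{Ndef}, we can write \eqref{weq} as $w_{tt} - w_{rr} + \p_w U(r,w) = 0$, where
\begin{align*}
U(r,w) = \frac12 Vw^2 - \frac{4w^2}{\rho} \int_0^1 (1-\sigma) \sin^2 \Bigl( Q + \frac{\sigma w}{\jr} \Bigr) d\sigma.
\end{align*}
Let $U_r$ denote the derivative of $U$ in $r$ with $w$ held fixed. Multiplying the equation by $w_r$ gives the momentum identity
\begin{align}\label{mom}
\p_t (w_t w_r) = \p_r \Bigl( \frac12 w_t^2 + \frac12 w_r^2 - U(r,w) \Bigr) + U_r(r,w).
\end{align}
We evaluate $U$ and $U_r$ along the solution for $r \geq 1$. By \eqref{b2}, both $\vphi$ and $\sin(Q + \sigma\vphi)$ are $O(r^{-1/2})$. The derivative of $Q + \sigma w/\jr$ in $r$ with $w$ held fixed is $Q' - \sigma r\vphi/\rho = O(r^{-3/2})$. Thus the integral in the definition of $U$ is $O(r^{-1})$, and its derivative is $O(r^{-2})$. Since $V = 2r^{-2} + O(r^{-4})$ and $V' = -4r^{-3} + O(r^{-5})$, we get
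\begin{align*}
U = \bigl( 1 + O(r^{-1}) \bigr) \frac{w^2}{r^2}, \quad U_r = -\bigl( 2 + O(r^{-1}) \bigr) \frac{w^2}{r^3},
\end{align*}
uniformly in $t$. Now integrate \eqref{mom} over $[-T,T] \times [R,\infty)$, and use \eqref{b1} for the terms at $t = \pm T$. For large $R$, the result is
\begin{align*}
\| w_t \|_R^2 + \| w_r \|_R^2 + 2\int_R^\infty r^{-3} \| w \|_r^2\, dr \leq \bigl( 2 + CR^{-1} \bigr) R^{-2} \| w \|_R^2 + C.
\end{align*}
This proves \eqref{ex2}. Since $(Y,Z) = (w_r,w_t) - (\bar m w, 0)$, the triangle inequality and \eqref{mbound} also give
\begin{align*}
\bigl( \| Y \|_R^2 + \| Z \|_R^2 \bigr)^{1/2} \leq \bigl( \sqrt2 + 1 + CR^{-1} \bigr) R^{-1} \| w \|_R + C.
\end{align*}
Because $(1+\sqrt2)^2 < 6$, this implies \eqref{ex1} for large $R$.
\end{proof}

\subsection{Proofs of Proposition \ref{half} and Theorem \ref{mor}}

\begin{proof}[Proof of Proposition \ref{half}]
Recall that $\Lambda_R/(1+R)^2 \to 1/2 < 3/5$. Hence, for large $R$, the case $r = R$ of \eqref{in2} gives
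\begin{align*}
\| w \|_R^2 \leq \frac35 I + CR^{-2} \| w \|_0^2.
\end{align*}
Combining this with \eqref{in1} and \eqref{ex1}, we obtain
\begin{align}\label{close}
e^{-2K} \| Y \|_0^2 + 4I \leq \frac{18}{5} I + CR^{-2} \| w \|_0^2 + C_R.
\end{align}
The quantity $I$ is finite and $C$ does not depend on $R$. So \eqref{half1} follows by choosing $R$ large in terms of $\e$.

For \eqref{half2}, fix one large $R = R(n,E)$. By \eqref{close}, $I \leq C(1 + \|w\|_0^2)$. By \eqref{in2}, the same bound holds for $\sup_{0 \leq r \leq R} \|w\|_r^2$. Together with \eqref{ex2}, this proves \eqref{half2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mor}]
Suppose first that $\psi$ is regular. The reflected function $\tilde\psi(t,r) = n\pi - \psi(t,-r)$ is a regular solution with the same degree and energy. By Proposition \ref{field}(d), it corresponds to $\tilde w(t,r) = -w(t,-r)$. Let $\tilde Y$ be the function $Y$ associated with $\tilde \psi$. At $r = 0$,
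\begin{align*}
Y = \psi_r - p(0,\psi - n\pi), \quad \tilde Y = \psi_r - p(0,-\psi),
\end{align*}
so that
\begin{align*}
Y(t,0) - \tilde Y(t,0) = J(\psi(t,0)).
\end{align*}
By \eqref{b2}, $\psi(t,0)$ stays in a compact interval determined by $n$ and $E$. On this interval, Proposition \ref{field}(c) gives $|s - n\pi/2| \leq C|J(s)|$. Since $w(t,0) = \psi(t,0) - n\pi/2$, we can apply \eqref{half1} to $\psi$ and $\tilde\psi$ to get
\begin{align*}
\| w \|_0^2 \leq C \bigl( \| Y \|_0^2 + \| \tilde Y \|_0^2 \bigr) \leq 2C \bigl( \e \| w \|_0^2 + C_\e \bigr).
\end{align*}
Choosing $\e$ small, we conclude that $\|w\|_0 \leq C$. Now \eqref{half2}, applied to $\psi$ and $\tilde \psi$, yields
\begin{align}\label{wmor}
\int_{-T}^T \int_\R \jr^{-3} w^2\, dr\, dt \leq C.
\end{align}

The left side of \eqref{wmor} is continuous on $C([-T,T];\h)$. By Lemma \ref{cauchy}, any solution of energy at most $E$ is a limit in this space of regular solutions of energy at most $E+1$. Hence \eqref{wmor} holds for every solution of energy at most $E$, with a constant independent of $T$. Letting $T \to \infty$ gives \eqref{morest}.
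\end{proof}

\begin{cor}\label{unique}
The function $Q$ is the only solution of \eqref{ode} with limits $0$ at $-\infty$ and $n\pi$ at $+\infty$.
\end{cor}

\begin{proof}
Let $F$ be such a solution. We first check that it has finite energy. For large $r$, the function $u = F - n\pi$ solves $(\rho u')' = cu$ with $c(r) \geq 1$, and $1/r$ is a supersolution of this equation. The maximum principle gives $u = O(r^{-1})$, and then $\rho u' = O(\log r)$. The same argument applies at $-\infty$, so $(F,0) \in \E_n$. Thus $\psi(t,r) = F(r)$ satisfies \eqref{morest} with $Q_n = Q$. The integrand does not depend on $t$, so it must vanish.
\end{proof}

\section{Scattering}

By \eqref{b3} and \eqref{wmor}, the right side of \eqref{weq} is square integrable in spacetime with the weight $\jr^3$. To conclude, we need the dual estimate for the linear flow.

\subsection{Local Energy Decay for the Linear Equation}

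\begin{lem}\label{led}
Every solution $\vec v(t) = S(t)\vec v(0)$ of \eqref{veq} with data in $\h$ satisfies
\begin{align*}
\int_\R \int_\R \jr^{-3} v_t^2\, dr\, dt \lesssim \| \vec v(0) \|_\h^2.
\end{align*}
\end{lem}

\begin{proof}
By density, we may assume that the data are smooth and compactly supported. Let $a = r/\jr$, so that $a' = \jr^{-3}$ and $a''' = (12r^2 - 3)\jr^{-7}$. Integration by parts gives
\begin{align}
\frac{d}{dt} \int_\R a\, v_t v_r\, dr &= \frac12 \int_\R \Bigl( -a'(v_t^2 + v_r^2) + (aV)' v^2 \Bigr) dr, \label{m1} \\
\frac{d}{dt} \int_\R a' v\, v_t\, dr &= \int_\R \Bigl( a'(v_t^2 - v_r^2) + \bigl( \tfrac12 a''' - a'V \bigr) v^2 \Bigr) dr. \label{m2}
\end{align}
Both integrals on the left are $O(\|\vec v(0)\|_\h^2)$, uniformly in $t$. Adding one half of \eqref{m2} to \eqref{m1}, we find
\begin{align*}
-\frac{d}{dt} \int_\R v_t \bigl( a v_r + \tfrac12 a' v \bigr)\, dr = \int_\R \bigl( a' v_r^2 + q v^2 \bigr)\, dr,
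\end{align*}
where
\begin{align*}
q = -\tfrac12 aV' - \tfrac14 a''' = \bigl( 2r^4 + r^2 + \tfrac34 \bigr) \jr^{-7} \geq \tfrac12 \jr^{-3}.
\end{align*}
Therefore $\iint \jr^{-3}(v_r^2 + v^2)\, dr\, dt \lesssim \|\vec v(0)\|_\h^2$. Since $|a'''| + a'V \lesssim \jr^{-3}$, integrating \eqref{m2} in time gives the bound for $v_t$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Global existence and uniqueness are contained in Lemma \ref{cauchy}. Let $t_1 < t_2$, and let $\vec v(t) = S(t)\vec v(0)$ with $\|\vec v(0)\|_\h = 1$. By \eqref{duh} and the unitarity of $S(t)$,
\begin{align*}
\bigl\langle S(-t_2)\vec w(t_2) - S(-t_1)\vec w(t_1), \vec v(0) \bigr\rangle_\h = \int_{t_1}^{t_2} \int_\R N(r,w)\, v_t\, dr\, dt.
\end{align*}
We apply \eqref{b3}, Cauchy--Schwarz and Lemma \ref{led}, and take the supremum over $\vec v(0)$. This gives
\begin{align*}
\bigl\| S(-t_2)\vec w(t_2) - S(-t_1)\vec w(t_1) \bigr\|_\h^2 \leq C \int_{t_1}^{t_2} \int_\R \jr^{-3} w^2\, dr\, dt.
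\end{align*}
By Theorem \ref{mor}, the right side tends to $0$ as $t_1,t_2 \to \infty$, and also as $t_1,t_2 \to -\infty$. Hence $S(-t)\vec w(t)$ converges in $\h$ to limits $\vec w_\pm$ as $t \to \pm\infty$. The functions $\vec\vphi_L^{\,\pm}(t) = \jr^{-1} S(t)\vec w_\pm$ solve \eqref{lin}, and
\begin{align*}
\bigl\| \vec\psi(t) - (Q_n,0) - \vec\vphi_L^{\,\pm}(t) \bigr\|_{\h_0} \leq \bigl\| \vec w(t) - S(t)\vec w_\pm \bigr\|_\h \longrightarrow 0 \quad \text{as } t \to \pm\infty.
\end{align*}
This proves Theorem \ref{main}. \qed

\end{document}
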